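\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ent}{\mathrm{H}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{A One-Variable Proof of Marton's Conjecture in $\F_2^n$ with Exponent $9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowers, Green, Manners and Tao proved Marton's polynomial Freiman--Ruzsa conjecture, and Liao sharpened their result in $\F_2^n$: if $|A+A|\le K|A|$, then $2K^9$ cosets of some subspace of size at most $|A|$ suffice to cover $A$. We give a short, self-contained proof of Liao's theorem. It follows one random variable with side information, where the earlier proofs follow a pair of random variables, and it uses only the basic properties of Shannon entropy. The same proof gives the slightly smaller exponent $5+\sqrt{15}<8.873$.
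\end{abstract}

\section{Introduction}

Marton's conjecture (see \cite{Ruz99}), also called the polynomial Freiman--Ruzsa conjecture, says that a set of small doubling in a group of bounded torsion is efficiently covered by cosets of a subgroup. Gowers, Green, Manners and Tao settled it in \cite{GGMT25,GGMT26}. We are concerned with the following case.

\begin{conjecture}\label{conj:Marton}
There is a constant $C$ such that every nonempty $A\subseteq\F_2^n$ with $|A+A|\le K|A|$ lies in a union of at most $2K^C$ cosets of a subspace of size at most $|A|$.
\end{conjecture}

The proof in \cite{GGMT25} gives $C=12$. Liao \cite{Lia24} refined it to obtain the next theorem, and the purpose of this paper is to give a simpler proof.

\begin{theorem}[Liao]\label{thm:main}
In Conjecture~\ref{conj:Marton} one may take $C=9$.
\end{theorem}

Like the earlier proofs, ours minimizes an entropic potential. The difference is the space over which we minimize. In place of a pair of distributions, we use a single random variable $\bX$, together with side information $\bZ$ and a random shift $\bT$ that moves $\bX$ into $A$. The side information makes all the independent copies in the argument identically distributed, so one symmetric calculation replaces several asymmetric ones. The shift measures the overlap of $\bX$ with translates of $A$, and leads directly to the covering statement. Section~\ref{sec:recap} compares the proofs and says which ideas are borrowed. The whole proof is in Sections~\ref{sec:entropy} and~\ref{sec:cover}, and it quotes no result from additive combinatorics.\footnote{Liao also proves a separate inequality for the entropic Ruzsa distance of two random variables, with constant $10$. Theorem~\ref{thm:main} does not depend on it, and we do not reprove it.} Changing one parameter improves the exponent to $5+\sqrt{15}$ (Remark~\ref{rem:constant}).

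\paragraph{Notation.} Random variables are written in bold and take finitely many values. We write $\ent(\cdot)$ for Shannon entropy and take logarithms to base $2$. The textbook facts about entropy that we use are listed in Appendix~\ref{app:entropy}.

\section{Recap of the Earlier Proofs}\label{sec:recap}

The proofs in \cite{GGMT25,Lia24} choose a pair $(\bX,\bY)$ that minimizes its entropic Ruzsa distance plus a penalty for straying from $A$. This pair is compared with two pairs of \emph{sums}, such as $\bX_1+\bY_1$, and two pairs of \emph{fibres}, such as $\bX_1$ conditioned on $\bX_1+\bY_1$. Through the fibring lemma, minimality bounds two different conditional mutual informations. In the \emph{endgame}, the entropic Balog--Szemer\'edi--Gowers lemma then supplies three more pairs, one of which contradicts minimality unless the distance is zero. To reach $C=9$, Liao balances the two mutual informations against each other, combines six estimates for the endgame penalty, and uses a penalty defined by an infimum of Kullback--Leibler divergences.

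Pairs arise even if one starts with $\bX=\bY$, because fibres over different points have different distributions. We avoid this by keeping the label of the fibre as side information. There is then one sum, one fibre and one endgame candidate. The last is obtained by taking the fibre and then the sum, so its penalty needs no estimate of its own. Allowing arbitrary side information loses compactness, but the inequality that compares the three candidates also shows that the infimum of the potential is attained without side information.

The strategy of minimizing a potential, the use of sums and fibres, and the endgame in characteristic $2$ are due to \cite{GGMT25}. The submodularity step in Lemma~\ref{lem:endgame} is a symmetric case of the entropic Balog--Szemer\'edi--Gowers argument of \cite{Tao10} and \cite[Lemma A.2]{GGMT25}. From \cite{Lia24} we take the ideas of using a penalty that vanishes at the starting point and of bounding the endgame penalty through a sum of fibres. Our penalty is a coupling form of Liao's, in the style of K\"orner's graph entropy \cite{Kor73}. With side information, the sum and the fibre are the two halves of Ar\i kan's polar transform \cite{Ari10}.

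The closest recent work is that of Park \cite{Par26}, which builds on Cohen and Zakharov \cite{CZ25}. Park applies the same two operations to weighted families of distributions, and our Lemma~\ref{lem:endgame} amounts to \cite[Lemmas 6.1 and 6.3]{Par26} combined. That paper proves a different theorem and takes the entropic form of Marton's conjecture as an input. Our contribution is to show that this symmetric estimate suffices to prove the conjecture itself, with no loss in the exponent.

\section{Reaching Zero Entropic Doubling}\label{sec:entropy}

Fix a nonempty set $A\subseteq\F_2^n$. A \emph{source} is a triple $\cX=(\bX,\bT,\bZ)$ of jointly distributed random variables such that $\bX,\bT$ take values in $\F_2^n$ and
\[
\bX+\bT\in A\quad\text{with probability }1.
\]
The \emph{side information} $\bZ$ may take values in any finite set. A source is \emph{plain} if $\bZ$ is constant. Throughout, $(\bX_i,\bT_i,\bZ_i)$, $i=1,2,\dots$, are independent copies of the whole triple. The entropy, doubling and penalty of $\cX$ are
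\begin{align*}
h(\cX)&:=\ent(\bX\mid\bZ),\\
d(\cX)&:=\ent(\bX_1+\bX_2\mid\bZ_1,\bZ_2)-h(\cX),\\
\tau(\cX)&:=\log|A|+h(\cX)-2\ent(\bX\mid\bT,\bZ).
\end{align*}
Conditioning further on $\bX_2$ shows that $d(\cX)\ge0$. Also $\tau(\cX)\ge-h(\cX)\ge-n$. The goal of this section is the following statement.

\begin{lemma}\label{lem:main}
There is a plain source $\cX^*$ with $d(\cX^*)=0$ such that $\tau(\cX^*)\le\tau(\cX)+8d(\cX)$ for every source $\cX$.
\end{lemma}

Define the potential $\phi:=\tau+8d$. Define the \emph{sum} and the \emph{fibre} of $\cX$ by
\[
\cX^s:=\bigl(\bX_1+\bX_2,\ \bT_1+\bX_2,\ (\bZ_1,\bZ_2)\bigr),
\qquad
\cX^f:=\bigl(\bX_1,\ \bT_1,\ (\bZ_1,\bZ_2,\bX_1+\bX_2)\bigr).
\]
Both are sources, since in each case the first two entries add up to $\bX_1+\bT_1\in A$. Lemma~\ref{lem:main} follows from a single inequality.

\begin{lemma}\label{lem:decrease}
For every source $\cX$ there is a plain source $\cX^e$ such that
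\[
24\,\phi(\cX^s)+23\,\phi(\cX^f)+8\,\phi(\cX^e)\le55\,\phi(\cX)-d(\cX).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $m\ge-n$ be the infimum of $\phi$ over all sources. Plain sources correspond to distributions on the finite set $\{(x,t):x+t\in A\}$. These form a compact set on which $\phi$ is continuous, so $\phi$ attains a minimum $m_0\ge m$ there, say at $\cX^*$. By Lemma~\ref{lem:decrease}, every source $\cX$ satisfies
\begin{equation}\label{eq:inf}
47m+8m_0\le55\,\phi(\cX)-d(\cX).
\end{equation}
Using $d(\cX)\ge0$ and taking the infimum over $\cX$ gives $m_0\le m$, so $m_0=m$. Now (\ref{eq:inf}) with $\cX=\cX^*$ gives $d(\cX^*)=0$. Hence $\tau(\cX^*)=m\le\phi(\cX)$ for every $\cX$.
\end{proof}

To prove Lemma~\ref{lem:decrease}, take any source $\cX$ and abbreviate
\[
h=h(\cX),\qquad d=d(\cX),\qquad \tau=\tau(\cX),\qquad d_s=d(\cX^s),\qquad d_f=d(\cX^f).
\]
We first check that each of the two operations raises the penalty by at most $d$.

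\begin{lemma}\label{lem:cost}
We have $h(\cX^s)=h+d$ and $h(\cX^f)=h-d$. Both $\tau(\cX^s)$ and $\tau(\cX^f)$ are at most $\tau+d$.
\end{lemma}

\begin{proof}
In this proof every entropy is also conditioned on $(\bZ_1,\bZ_2)$, which we omit from the notation. The first identity is the definition of $d$. The second is the chain rule:
\[
\ent(\bX_1\mid\bX_1+\bX_2)=\ent(\bX_1,\bX_2)-\ent(\bX_1+\bX_2)=2h-(h+d).
\]
Put $\sigma=\ent(\bX_1\mid\bT_1)$, so that $\tau=\log|A|+h-2\sigma$. Then
\begin{align*}
\ent(\bX_1+\bX_2\mid\bT_1+\bX_2)&\ge\ent(\bX_1+\bX_2\mid\bT_1,\bX_2)=\sigma,\\
\ent(\bX_1\mid\bT_1,\bX_1+\bX_2)&=\ent(\bX_1,\bX_2\mid\bT_1)-\ent(\bX_1+\bX_2\mid\bT_1)\ge(\sigma+h)-(h+d)=\sigma-d.
\end{align*}
Thus $\tau(\cX^s)\le\log|A|+(h+d)-2\sigma$ and $\tau(\cX^f)\le\log|A|+(h-d)-2(\sigma-d)$. Both bounds equal $\tau+d$.
\end{proof}

Next let $\cY:=(\cX^f)^s$, the sum of the fibre. Write $\cY_z$ for the plain source obtained by conditioning $\cY$ on its side information being $z$, and $\mathbb{E}_z$ for the average over the distribution of that side information. The definition of conditional entropy and two applications of Lemma~\ref{lem:cost} give
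\begin{equation}\label{eq:cost}
\mathbb{E}_z\,\tau(\cY_z)=\tau(\cY)\le\tau+d+d_f.
\end{equation}
Doubling does not average in this way, because the two copies in $d(\cY_z)$ share the same $z$. This is what the endgame exploits.

\begin{lemma}\label{lem:endgame}
$\mathbb{E}_z\,d(\cY_z)\le3(2d-d_s-d_f)$.
\end{lemma}

\begin{proof}
Take four copies of $\cX$ and set
\[
\bP=\bX_1+\bX_2,\quad \bQ=\bX_1+\bX_3,\quad \bR=\bX_2+\bX_3,\quad
\bS=(\bZ_1,\bZ_2,\bZ_3,\bZ_4,\ \bX_1+\bX_2+\bX_3+\bX_4).
\]
Since the characteristic is $2$, we have $\bR=\bP+\bQ$. Permuting the four copies preserves their joint distribution and only reorders the entries of $\bS$. So we may define
\[
a:=\ent(\bP\mid\bS)=\ent(\bQ\mid\bS)=\ent(\bR\mid\bS),\qquad b:=\ent(\bQ\mid\bP,\bS).
\]
Group the copies as $\{1,2\}$ and $\{3,4\}$. Then $(\cX^s)^f$ has first entry $\bP$ and side information $\bS$. Likewise $\cY=(\cX^f)^s$ has first entry $\bQ$ and side information $(\bZ_1,\bZ_2,\bX_1+\bX_2,\bZ_3,\bZ_4,\bX_3+\bX_4)$, which is in bijection with $(\bP,\bS)$. Lemma~\ref{lem:cost} therefore gives
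\begin{equation}\label{eq:ab}
a=h+d-d_s,\qquad b=h-d+d_f.
\end{equation}

Let $\bQ'$ be a conditionally independent copy of $\bQ$ given $(\bP,\bS)$, and put $\bR'=\bP+\bQ'$. Then $(\bQ',\bR',\bS)$ has the same distribution as $(\bQ,\bR,\bS)$. Set
\[
\bD:=\bQ+\bQ'=\bR+\bR',
\]
so that $\mathbb{E}_z\,d(\cY_z)=\ent(\bD\mid\bP,\bS)-b$. By submodularity,
\begin{align*}
\ent(\bD\mid\bS)+\ent(\bD,\bQ,\bR\mid\bS)
&\le\ent(\bD,\bQ\mid\bS)+\ent(\bD,\bR\mid\bS)\\
&=\ent(\bQ,\bQ'\mid\bS)+\ent(\bR,\bR'\mid\bS)\le4a.
\end{align*}
The triple $(\bD,\bQ,\bR)$ is in bijection with $(\bP,\bQ,\bQ')$, whose entropy given $\bS$ is $a+2b$. Hence
\[
\ent(\bD\mid\bP,\bS)\le\ent(\bD\mid\bS)\le3a-2b.
\]
So $\mathbb{E}_z\,d(\cY_z)\le3(a-b)$, and (\ref{eq:ab}) completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decrease}]
Choose $z$ for which $\phi(\cY_z)$ is at most its average, and let $\cX^e=\cY_z$. By Lemma~\ref{lem:cost}, inequality (\ref{eq:cost}) and Lemma~\ref{lem:endgame},
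\begin{align*}
\phi(\cX^s)&\le\tau+d+8d_s,\\
\phi(\cX^f)&\le\tau+d+8d_f,\\
\phi(\cX^e)&\le\tau+d+d_f+24(2d-d_s-d_f)=\tau+49d-24d_s-23d_f.
\end{align*}
Add these with weights $24$, $23$ and $8$. The terms in $d_s$ and $d_f$ cancel, and the right side becomes $55\tau+439d=55\,\phi(\cX)-d$.
\end{proof}

\section{The Covering Bound}\label{sec:cover}

It remains to read off a subspace from the source in Lemma~\ref{lem:main}. The description of distributions with zero doubling and the final counting argument are both standard (compare \cite{Tao10,GGMT25,Lia24}), and we include their proofs.

\begin{lemma}\label{lem:slice}
If $\cX$ is a plain source with $d(\cX)=0$, then there is a subspace $V$ such that
\[
\tau(\cX)\ge\log\frac{|A||V|}{M^2},\qquad\text{where } M:=\max_t|A\cap(V+t)|.
\]
\end{lemma}

\begin{proof}
We have $\ent(\bX_1+\bX_2)=\ent(\bX)=\ent(\bX_1+\bX_2\mid\bX_2)$, so $\bX_1+\bX_2$ is independent of $\bX_2$. In other words, $\bX+x$ has the same distribution for all $x\in\Supp(\bX)$. Let $V$ be the subspace of all $v$ such that $\bX+v$ is distributed as $\bX$. Then $x+x'\in V$ for all $x,x'\in\Supp(\bX)$, so $\bX$ is supported on one coset $V+x_0$. Its distribution is $V$-invariant, hence uniform on that coset, and $\ent(\bX)=\log|V|$.

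Given $\bT=t$, the variable $\bX+t$ lies in $A\cap(V+x_0+t)$. Hence $\ent(\bX\mid\bT)\le\log M$, and the claim follows from the definition of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The plain source with $\bX$ uniform on $A$ and $\bT=0$ has $\tau=0$ and $d\le\log|A+A|-\log|A|\le\log K$. So the source $\cX^*$ of Lemma~\ref{lem:main} has $\tau(\cX^*)\le8\log K$, and Lemma~\ref{lem:slice} gives a subspace $V$ with $|A||V|\le K^8M^2$. Since $M\le\min(|A|,|V|)$, it follows that
\[
M\ge K^{-8}\max(|A|,|V|).
\]
Let $B=A\cap(V+t)$ have size $M$. Suppose $A$ meets exactly $N$ cosets of $V$, and choose $a_1,\dots,a_N\in A$, one from each. The sets $a_i+B$ are disjoint subsets of $A+A$, so
\[
N\le\frac{K|A|}{M}\le K^9\min\left(1,\frac{|A|}{|V|}\right).
\]
If $|V|\le|A|$, this proves the theorem. Otherwise choose a subspace $V'\subseteq V$ with $|A|/2<|V'|\le|A|$. Each coset of $V$ splits into fewer than $2|V|/|A|$ cosets of $V'$, so $A$ meets at most $2K^9$ cosets of $V'$.
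\end{proof}

\begin{remark}\label{rem:constant}
The coefficient $8$ can be lowered slightly. For $\phi=\tau+cd$ with $c\ge1$, the three bounds in the proof of Lemma~\ref{lem:decrease} become
\[
\tau+d+cd_s,\qquad \tau+d+cd_f,\qquad \tau+(6c+1)d-3cd_s-(3c-1)d_f.
\]
With weights $3c$, $3c-1$ and $c$ they add up to $(7c-1)\phi(\cX)-(c^2-8c+1)d$. For $c>4+\sqrt{15}$ we have $c^2-8c+1>0$, and the rest of the proof gives $C=c+1$ without change. As $\F_2^n$ has finitely many subspaces, we may let $c$ decrease to $4+\sqrt{15}$. Thus Conjecture~\ref{conj:Marton} holds with $C=5+\sqrt{15}$.
\end{remark}

\appendix
\section{Basic Facts about Entropy}\label{app:entropy}

The entropy of $\bX$ is $\ent(\bX)=-\sum_x\Pr[\bX=x]\log\Pr[\bX=x]$, with $0\log0=0$. It is a continuous function of the distribution. The conditional entropy $\ent(\bX\mid\bZ)$ is the average over $z\sim\bZ$ of the entropy of $\bX$ given $\bZ=z$. We use the following facts, which can be found in \cite[Chapter 2]{CT06}, and their conditional versions, which follow by averaging.
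\begin{itemize}
\item $0\le\ent(\bX)\le\log|\Supp(\bX)|$, with equality on the right for uniform $\bX$. Entropy is unchanged by bijections.
\item (Chain rule.) $\ent(\bX,\bY)=\ent(\bY)+\ent(\bX\mid\bY)$.
\item $\ent(\bX\mid\bY)\le\ent(\bX)$, with equality exactly when $\bX$ and $\bY$ are independent. By the chain rule, this gives $\ent(\bX,\bY)\le\ent(\bX)+\ent(\bY)$.
\item (Submodularity.) $\ent(\bZ)+\ent(\bZ,\bX,\bY)\le\ent(\bZ,\bX)+\ent(\bZ,\bY)$. This is the previous inequality conditioned on $\bZ$.
\end{itemize}

\end{document}
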